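\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{citedthm}{Theorem}
\renewcommand{\thecitedthm}{\Alph{citedthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dHn}{\,d\mathcal{H}^{n-1}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\let\epsilon\varepsilon

\title[The Strong Form of the Quantitative Wulff Inequality]{A Short Proof of the Strong Form of the Quantitative Wulff Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

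\begin{document}
\begin{abstract}
The sharp strong form of the quantitative Wulff inequality, due to DeMason for crystalline surface tensions in dimension $n\geq 3$, is given a short direct proof by mass transportation. The proof applies to every surface tension in every dimension $n\geq 2$, and uses no earlier stability theorem.
\end{abstract}
\maketitle

\section{Introduction}

The surface energy of a crystal depends on the orientation of its boundary. This dependence is described by a \textit{surface tension}, a convex and positively $1$-homogeneous function $f:\R^n\to[0,\infty)$, $n\geq 2$, which is positive away from the origin. It is \textit{crystalline} if it is piecewise linear. The \textit{anisotropic perimeter} of a set of finite perimeter $E$, with reduced boundary $\partial^*E$ and outer unit normal $\nu_E$, is
\[
\Phi(E)=\int_{\partial^*E}f(\nu_E)\dHn .
\]
The \textit{gauge function} and the \textit{Wulff shape} of $f$ are
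\[
f_*(x)=\sup\{\la x,\nu\ra \mid f(\nu)\leq 1\},\qquad K=\{f_*<1\}.
\]
The set $K$ is bounded, open and convex, and is a polytope in the crystalline case. It minimizes $\Phi$ at fixed volume, by the Wulff inequality \cite[Chapter 20]{Mag12}
\begin{equation}\label{wulff}
\Phi(E)\geq n|K|^{1/n}|E|^{(n-1)/n}.
\end{equation}

The stability problem asks how closely a set of nearly minimal energy must resemble $K$. For $0<|E|<\infty$ the excess energy is measured by the \textit{deficit}, and the $L^1$ distance to a Wulff shape by the \textit{asymmetry}:
\[
\delta_\Phi(E)=\frac{\Phi(E)}{n|K|^{1/n}|E|^{(n-1)/n}}-1,\qquad
\alpha_\Phi(E)=\inf\left\{\frac{|E\Delta(rK+y)|}{|E|}\ \bigg|\ |rK|=|E|,\ y\in\R^n\right\}.
\]
The sharp estimate $\alpha_\Phi^2\leq C(n)\delta_\Phi$ was proven for the Euclidean perimeter in \cite{FMP08} by symmetrization. Figalli, Maggi and Pratelli \cite{FMP10} proved it for all $f$ by quantifying Gromov's transport proof of \eqref{wulff}, see \cite{MS86}.

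A \textit{strong form} of this estimate also controls the normals of $E$, through the \textit{oscillation index}
\[
\beta_\Phi(E)=\inf_{y\in\R^n}\left(\frac{1}{n|K|^{1/n}|E|^{(n-1)/n}}\int_{\partial^*E}\left[f(\nu_E(x))-\frac{\la x-y,\nu_E(x)\ra}{f_*(x-y)}\right]\dHn(x)\right)^{1/2}.
\]
Fusco and Julin \cite{FJ14} introduced this index for the Euclidean perimeter and proved $\beta_\Phi^2\leq C\delta_\Phi$ using the selection principle of \cite{CL12}. Hensel and Laux \cite{HL26} recently gave a proof of the Euclidean result which avoids regularity theory, and relies instead on a calibration, slicing, spherical harmonics and compactness.

The anisotropic index is due to Neumayer \cite{Neu16}. She proved $\beta_\Phi^2\leq C\delta_\Phi$ for uniformly elliptic $C^2$ surface tensions, and for crystalline ones when $n=2$. For general $f$ she obtained the exponent $4n/(n+1)$ on $\beta_\Phi$, and expected the sharp exponent to be $2$. The crystalline case with $n\geq 3$ is the main theorem of DeMason \cite{DeM24}. His proof combines the theorem of \cite{FMP10}, the projection onto parallel polytopes of Figalli and Zhang \cite{FZ22}, a detailed comparison of the facets of such polytopes, density estimates, and the selection principle.

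We give a proof which needs none of these results. It never refers to facets, and so it covers all surface tensions at once. Let $m_\Phi$ and $M_\Phi$ be the minimum and maximum of $f$ on $S^{n-1}$, and let $\epsilon_\Phi=m_\Phi/M_\Phi$.

\begin{thm}\label{main}
Let $n\geq 2$ and let $f$ be any surface tension. There exists $C(n,\epsilon_\Phi)>0$ such that every set of finite perimeter $E\subset\R^n$ with $0<|E|<\infty$ satisfies
\[
\alpha_\Phi(E)^2+\beta_\Phi(E)^2\leq C\,\delta_\Phi(E).
\]
\end{thm}

Since $K$ determines $\epsilon_\Phi$, this contains \cite[Theorem 1.1]{DeM24}, with a constant independent of the number of facets and of the angles between them. It also gives the exponent expected in \cite{Neu16}, which to our knowledge was not known for general $f$. For even $f$ the constant depends only on $n$, see Remark \ref{even}.

Our strategy starts, as in \cite{FMP10}, from the optimal map $T$ sending $E$ to $K$. There, $E$ is first replaced by a subset which supports a trace inequality, and the displacement $x-T(x)$ is then bounded in $L^1$ of the boundary by $C\delta_\Phi^{1/2}$. We keep $E$ and accept an additive error $\delta_\Phi(E)$ in the trace inequality, which then follows from two applications of the Sobolev inequality. Applied to the truncated \textit{square} of the displacement, it gives
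\[
\int_{\partial^*E}\min\{|x-T(x)|,1\}^2\dHn\lesssim\delta_\Phi(E)
\]
after a translation. The convexity of $f_*$ and two integrations by parts turn this into Theorem \ref{main}.

Several ideas are borrowed. That near-optimality in \eqref{wulff} should force a trace inequality comes from \cite{FMP10}. Applying an $L^1$ inequality to a square is Cheeger's device \cite{Che70}, and a related use of it in transport estimates appears in \cite{CE17}. The vector field in our last step is the anisotropic version of the calibration of \cite{HL26}. Our contribution is the quadratic estimate above and its use in Proposition \ref{height}.

Section \ref{prelim} states the classical results we use. Section \ref{transport} proves the estimate on the displacement, and Section \ref{proof} deduces Theorem \ref{main}.

\section{Summary of Classical Results}\label{prelim}

\subsection{Normalization and properties of the gauge}
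The quantities $\alpha_\Phi$, $\beta_\Phi$, $\delta_\Phi$ and $\epsilon_\Phi$ do not change when $E$ is translated or dilated, or when $f$ is multiplied by a positive constant. We therefore assume throughout that
\[
|E|=|K|=1,\qquad\text{so that}\qquad \Phi(E)=n+n\delta_\Phi(E).
\]
The letter $C$ denotes constants depending only on $n$ and a lower bound for $\epsilon_\Phi$. Since $B_{m_\Phi}\subset K\subset B_{M_\Phi}$ and $|K|=1$, we have $M_\Phi\leq C$ and $1/m_\Phi\leq C$. We write $t_\pm=\max\{\pm t,0\}$ and use the Hilbert--Schmidt norm on matrices.

The gauge $f_*$ is convex, $1$-homogeneous and $(1/m_\Phi)$-Lipschitz, and its level sets have measure zero. Moreover
\begin{equation}\label{gauge}
\la x,\nu\ra\leq f_*(x)f(\nu),\qquad |x|\leq M_\Phi f_*(x),\qquad \la x,\nabla f_*(x)\ra=f_*(x)\ \text{ for a.e. }x.
\end{equation}

\subsection{Technical results}
We use three standard tools. The first is the divergence theorem
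\[
\int_E\Div X\,dx=\int_{\partial^*E}\la X,\nu_E\ra\dHn .
\]
As $E$ has finite measure and perimeter, it extends from $C^1_c$ fields to all bounded Lipschitz fields $X$ by cutoff and mollification.

The second is the Sobolev form of \eqref{wulff}. For $0\leq h\in BV(\R^n)$, the coarea formula, \eqref{wulff} and Minkowski's integral inequality give
\[
\int_{\R^n}f(-Dh)=\int_0^\infty\Phi(\{h>t\})\,dt\geq n\int_0^\infty|\{h>t\}|^{(n-1)/n}\,dt\geq n\|h\|_{L^{n/(n-1)}} .
\]
If $h=u\chi_E$ with $u\geq 0$ bounded and Lipschitz, then $Dh=\chi_E\nabla u\,dx-\chi_{\partial^*E}\,u\,\nu_E\dHn$. Hence
\begin{equation}\label{sobolev}
\int_{\partial^*E}u\,f(\nu_E)\dHn+M_\Phi\int_E|\nabla u|\,dx\geq n\|u\|_{L^{n/(n-1)}(E)}.
\end{equation}

The third is the Brenier--McCann theorem. Recall that the distributional Hessian of a convex function $\varphi$ is a measure with values in the positive semidefinite symmetric matrices. We write $\nabla^2\varphi$ for the density of its absolutely continuous part.

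\begin{citedthm}[\cite{Bre91,McC95,McC97}]\label{brenier}
Let $E\subset\R^n$ be measurable and let $K\subset\R^n$ be bounded and convex, with $|E|=|K|=1$. There is a convex function $\varphi:\R^n\to\R$ such that $\nabla\varphi\in\overline K$ a.e.\ in $\R^n$, $\det\nabla^2\varphi=1$ a.e.\ in $E$, and
\[
\int_E g(\nabla\varphi)\,dx=\int_K g\,dx\qquad\text{for every continuous }g:\R^n\to\R .
\]
\end{citedthm}

The theorem is often stated with a potential that may be infinite away from $E$. To obtain the form above, replace that potential by the supremum of its affine minorants with slope in $\overline K$. This leaves its gradient unchanged a.e.\ in $E$.

\section{Quadratic Control of the Transport Map}\label{transport}

The following proposition collects everything we need from mass transportation. Its map $T$ is a mollification of $\nabla\varphi$, and the strict inequality on $D$ leaves room for the resulting error.

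\begin{prop}\label{displacement}
Let $D>n\delta_\Phi(E)$. After a translation of $E$, there is a Lipschitz map $T:\R^n\to\overline K$ such that
\begin{gather}
\int_E f_*(T)\,dx\leq\int_K f_*\,dx+D,\label{push}\\
\int_E|\Div T-n|\,dx+\int_{\partial^*E}\big(1-f_*(T)\big)\dHn\leq CD,\label{gromov}
\end{gather}
and such that $\rho(x)=\min\{|x-T(x)|,1\}$ satisfies
\begin{equation}\label{quadratic}
\int_E\rho^2\,dx+\int_{\partial^*E}\rho^2\dHn\leq CD.
\end{equation}
\end{prop}

\subsection{A trace inequality up to the deficit}
A set of small deficit may be disconnected, so it need not satisfy a Poincar\'e or trace inequality. For bounded functions, however, the failure is at most of the size of the deficit.

\begin{lem}\label{trace}
Let $u:\R^n\to[0,1]$ be Lipschitz with $|E\cap\{u>0\}|\leq 1/2$. Then
\[
\int_E u\,dx+\int_{\partial^*E}u\dHn\leq C\left(\delta_\Phi(E)+\int_E|\nabla u|\,dx\right).
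\]
\end{lem}

\begin{proof}
Set $I=\int_E u\,dx$, $J=\int_{\partial^*E}uf(\nu_E)\dHn$ and $G=M_\Phi\int_E|\nabla u|\,dx$. Apply \eqref{sobolev} to $u$ and to $1-u$. H\"older's inequality, on $E\cap\{u>0\}$ and on $E$ respectively, gives
\[
J+G\geq 2^{1/n}nI,\qquad \Phi(E)-J+G\geq n(1-I).
\]
Since $\Phi(E)=n+n\delta_\Phi(E)$, these inequalities read
\[
2^{1/n}nI-G\leq J\leq nI+n\delta_\Phi(E)+G.
\]
Thus $(2^{1/n}-1)nI\leq n\delta_\Phi(E)+2G$, which bounds $I$ and then $J$. We conclude because $f(\nu_E)\geq m_\Phi$.
\end{proof}

\subsection{The displacement estimate}

\begin{proof}[Proof of Proposition \ref{displacement}]
\textit{Step 1: Gromov's argument.} Take $\varphi$ from Theorem \ref{brenier} and let $T=\eta_\tau*\nabla\varphi$, where $\eta_\tau$ is a standard mollifier. Then $T$ is smooth and Lipschitz, takes values in $\overline K$, and has a positive semidefinite symmetric gradient. Define
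\[
A=\sqrt{\nabla T}-\Id,\qquad q=|A|^2+2|\tr A|.
\]
Since $\nabla T-\Id=2A+A^2$, we have $\Div T-n=2\tr A+|A|^2$, and so
\begin{equation}\label{pointwise}
|\nabla T-\Id|\leq 2\sqrt q+q,\qquad |\Div T-n|\leq q=\Div T-n+4(\tr A)_-.
\end{equation}
The divergence theorem and \eqref{gauge} give $\int_E\Div T\,dx\leq\int_{\partial^*E}f_*(T)f(\nu_E)\dHn$. Therefore
\begin{equation}\label{budget}
\int_E q\,dx+\int_{\partial^*E}\big(1-f_*(T)\big)f(\nu_E)\dHn\leq n\delta_\Phi(E)+4\int_E(\tr A)_-\,dx,
\end{equation}
and both integrands on the left are nonnegative.

As $\tau\to0$, the differentiation theorem for measures gives $T\to\nabla\varphi$ and $\nabla T\to\nabla^2\varphi$ a.e. Since $\det\nabla^2\varphi=1$, the arithmetic-geometric mean inequality gives $\tr\sqrt{\nabla^2\varphi}\geq n$ a.e.\ in $E$. Also $0\leq(\tr A)_-\leq n$ and $0\leq f_*(T)\leq 1$. By dominated convergence,
\[
\int_E(\tr A)_-\,dx\to0,\qquad \int_E f_*(T)\,dx\to\int_E f_*(\nabla\varphi)\,dx=\int_K f_*\,dx.
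\]
Fix $\tau$ so small that \eqref{push} holds and the right-hand side of \eqref{budget} is at most $D$. Then $\int_E q\,dx\leq D$, and \eqref{gromov} follows from \eqref{pointwise} and \eqref{budget}.

\smallskip\noindent
\textit{Step 2: Squaring the displacement.} Let $v(x)=x-T(x)$ and let $y_i$ be a median of the component $v_i$ on $E$. Replace $E$, $T$ and $q$ by $E-y$, $T(\cdot+y)$ and $q(\cdot+y)$. This preserves the estimates of Step 1 and replaces $v$ by $v(\cdot+y)-y$, so that now
\[
|E\cap\{v_i>0\}|\leq\tfrac12,\qquad |E\cap\{v_i<0\}|\leq\tfrac12,\qquad i=1,\dots,n.
\]
Let $s$ be any of the $2n$ functions $\min\{(v_i)_\pm,1\}$. By \eqref{pointwise} and $0\leq s\leq 1$,
\[
|\nabla(s^2)|\leq 2s\,|\nabla T-\Id|\leq 4s\sqrt q+2q\qquad\text{a.e.}
\]
Lemma \ref{trace} with $u=s^2$, followed by Young's inequality, yields
\[
\int_E s^2\,dx+\int_{\partial^*E}s^2\dHn\leq CD+C\int_E s\sqrt q\,dx\leq CD+\frac12\int_E s^2\,dx.
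\]
Absorb the last term and sum over the $2n$ choices of $s$. As $\rho^2\leq\sum_i\min\{|v_i|,1\}^2$, we obtain \eqref{quadratic}.
\end{proof}

\section{Proof of the Main Result}\label{proof}

\subsection{Distance to the boundary of the Wulff shape}
We measure the signed distance to $\partial K$ by the function
\[
w=\min\{f_*-1,1\},
\]
which is Lipschitz, takes values in $[-1,1]$, and is negative exactly on $K$. Set
\begin{equation}\label{W}
W=\int_{E\Delta K}|w|\,dx=\int_E w\,dx-\int_K w\,dx=\int_E w\,dx+\frac1{n+1}.
\end{equation}
The last equality holds because $\int_K(1-f_*)\,dx=\int_0^1|tK|\,dt=1/(n+1)$.

\begin{prop}\label{height}
Let $D>n\delta_\Phi(E)$ and translate $E$ as in Proposition \ref{displacement}. Then
\[
\int_{\partial^*E}w^2\dHn+W\leq CD.
\]
\end{prop}

\begin{proof}
Let $T$ and $\rho$ be as in Proposition \ref{displacement}, and let $v(x)=x-T(x)$.

\smallskip\noindent
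\textit{Step 1: The boundary term.} Since $w$ is bounded and Lipschitz, $|w-w(T)|\leq C\rho$. Moreover $w(T)=f_*(T)-1\in[-1,0]$. It follows that $w^2\leq C\rho^2+2(1-f_*(T))$ everywhere, and that $1\leq C\rho$ outside $2K$, where $w=1$. By \eqref{gromov} and \eqref{quadratic},
\begin{equation}\label{boundary}
\int_{\partial^*E}w^2\dHn+|E\setminus2K|\leq CD.
\end{equation}

\noindent
\textit{Step 2: The volume term.} Let $\zeta=\min\{f_*-1,(3-f_*)_+\}$. This function is $(1/m_\Phi)$-Lipschitz, equals $w$ on $2K$, vanishes outside $3K$, and satisfies $|\zeta|\leq|w|\leq 1$. On $3K$ we have $|v|\leq4M_\Phi$, and hence $|v|\leq C\rho$.

For a.e.\ $x\in2K$, the convexity of $f_*$ gives
\[
w(x)-w(T(x))=f_*(x)-f_*(T(x))\leq\la\nabla f_*(x),x-T(x)\ra=\la\nabla\zeta(x),v(x)\ra .
\]
Outside $2K$, both $|w-w(T)|$ and $|\la\nabla\zeta,v\ra|$ are at most $C$ a.e. Thus, by \eqref{W}, \eqref{push} and \eqref{boundary},
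\[
W\leq D+\int_E\big(w-w(T)\big)\,dx\leq CD+\int_E\la\nabla\zeta,v\ra\,dx .
\]
The divergence theorem for the compactly supported Lipschitz field $\zeta v$ shows that
\begin{align*}
\int_E\la\nabla\zeta,v\ra\,dx&=\int_{\partial^*E}\zeta\la v,\nu_E\ra\dHn+\int_E\zeta\,(\Div T-n)\,dx\\
&\leq C\int_{\partial^*E}(w^2+\rho^2)\dHn+\int_E|\Div T-n|\,dx .
\end{align*}
By \eqref{boundary}, \eqref{quadratic} and \eqref{gromov}, this is at most $CD$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Fix $D>n\delta_\Phi(E)$ and translate $E$ so that Proposition \ref{height} applies.

\smallskip\noindent
\textit{Step 1: The asymmetry.} For $t>0$ we have $|K\cap\{|w|\leq t\}|=1-(1-t)_+^n\leq nt$. Chebyshev's inequality then gives $|K\setminus E|\leq nt+W/t$. Choosing $t=\sqrt D$,
\[
\alpha_\Phi(E)\leq|E\Delta K|=2|K\setminus E|\leq C\sqrt D .
\]

\noindent
\textit{Step 2: The oscillation index.} Following \cite{HL26}, consider the compactly supported Lipschitz field
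\[
\xi(x)=\big(2-f_*(x)\big)_+\,x=\big(1-w(x)^2\big)\frac{x}{f_*(x)}.
\]
By \eqref{gauge}, a.e.\ in $2K$ we have $\Div\xi=2n-(n+1)f_*=n-1-(n+1)w$. Outside $2K$ we have $\Div\xi=0$ a.e., while $n-1-(n+1)w=-2$. Hence, by \eqref{W},
\[
\int_{\partial^*E}\la\xi,\nu_E\ra\dHn=\int_E\Div\xi\,dx\geq n-1-(n+1)\int_E w\,dx=n-(n+1)W.
\]
Now take $y=0$ in the definition of $\beta_\Phi$. Since $|x/f_*(x)-\xi(x)|\leq M_\Phi w(x)^2$ for $x\neq0$,
\begin{align*}
n\beta_\Phi(E)^2&\leq\Phi(E)-\int_{\partial^*E}\la\xi,\nu_E\ra\dHn+M_\Phi\int_{\partial^*E}w^2\dHn\\
&\leq n\delta_\Phi(E)+(n+1)W+M_\Phi\int_{\partial^*E}w^2\dHn\leq CD.
\end{align*}

We have shown that $\alpha_\Phi(E)^2+\beta_\Phi(E)^2\leq CD$. The left-hand side does not depend on the translation, so letting $D$ decrease to $n\delta_\Phi(E)$ proves the theorem.
\end{proof}

\begin{rem}\label{even}
If $f$ is even, the constant depends only on $n$. Indeed, let $L$ be linear with $\det L=1$, and replace $E$ by $LE$ and $f$ by $f\circ L^{t}$. Then $K$ becomes $LK$, $f_*$ becomes $f_*\circ L^{-1}$, and $\nu_E\dHn$ is carried to $L^{-t}\nu_E\dHn$. So $\alpha_\Phi$, $\beta_\Phi$ and $\delta_\Phi$ are unchanged. Since $K=-K$, John's theorem \cite{Joh48} provides such an $L$ and an $r>0$ with $B_r\subset LK\subset B_{\sqrt n\,r}$, and then $\epsilon_\Phi\geq n^{-1/2}$.
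\end{rem}

\begin{rem}
The usual convention that $f$ is convex is no restriction. Suppose that $f$ is only $1$-homogeneous, continuous, and positive away from the origin. Passing to its convex envelope leaves $f_*$, $K$ and $\alpha_\Phi$ unchanged, does not decrease $\epsilon_\Phi$, and lowers $\beta_\Phi^2$ and $\delta_\Phi$ by the same amount. Theorem \ref{main} therefore holds for $f$ with constant $\max\{C,1\}$.
\end{rem}

\end{document}
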